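\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\height}{h}

\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\renewcommand{\L}{{\mathbb L}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title{Twisted rational zeros and\\ traces of radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bilu, Luca, Nieuwveld, Ouaknine and Worrell proved that the twisted rational zeros of a non-degenerate linear recurrence sequence in characteristic~$0$ form a finite set. We deduce this from the Skolem-Mahler-Lech Theorem by one elementary estimate for the trace of a radical. Neither Kummer theory nor any theorem on vanishing sums of roots of unity is needed.
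\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Consider a non-zero linear recurrence sequence (LRS)~$U$, indexed by~$\Z$, over a field of characteristic~$0$. Over an algebraic closure of this field it has a \textit{Binet expansion}
\begin{equation}
\label{ebinet}
U(n)=f_1(n)\lambda_1^n+\cdots+f_s(n)\lambda_s^n,
\end{equation}
with distinct non-zero~$\lambda_i$ and non-zero polynomials~$f_i$. Conversely, every such expression defines a non-zero LRS\@. The sequence is \textit{non-degenerate} if none of the quotients $\lambda_i/\lambda_j$ with ${i\ne j}$ is a root of unity.

\subsection{Twisted rational zeros}

Following Bilu, Luca, Nieuwveld, Ouaknine and Worrell~\cite{BLNOW}, we say that ${a\in\Q}$ is a \textit{twisted rational zero} (TRZ) of~$U$ when the equation
\begin{equation}
\label{etrz}
\xi_1f_1(a)\lambda_1^a+\cdots+\xi_sf_s(a)\lambda_s^a=0
\end{equation}
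is solvable in roots of unity ${\xi_1,\ldots,\xi_s}$. It does not matter how the powers~$\lambda_i^a$ are determined, since two determinations differ by a root of unity. For instance, ${4^n+2}$ never vanishes, but it has the TRZ $1/2$.

The notion comes from $p$-adic analysis: at a regular prime, every rational $p$-adic zero of an LRS is a TRZ \cite[Theorem~1.5]{BLNOW}. Bacik~\cite{Ba26} has since used it to study local-global principles for recurrences.

\subsection{Finiteness}

For ordinary zeros one has the following classical result, see~\cite{Le53}.

\begin{theorem}[Skolem-Mahler-Lech]
\label{thsml}
If~$U$ is a non-degenerate LRS over a field of characteristic~$0$, then the set ${\{n\in\Z:U(n)=0\}}$ is finite.
\end{theorem}

The main theorem of~\cite{BLNOW}, numbered~1.9 there, extends it to TRZs. In Section~\ref{sfin} we give a new proof of this extension.

\begin{theorem}[Bilu, Luca, Nieuwveld, Ouaknine, Worrell]
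\label{thfin}
If~$U$ is a non-degenerate LRS over a field of characteristic~$0$, then the set of TRZs of~$U$ is finite.
\end{theorem}

To reduce Theorem~\ref{thfin} to Theorem~\ref{thsml}, one has to bound both the denominator of~$a$ and the orders of the~$\xi_i$. In~\cite{BLNOW} these two tasks require separate tools. The denominator is handled by a Kummer-theoretic argument of Laurent~\cite{La84}, which is completed using the theorem of Chevalley and Bass~\cite{Ba65,Ch51} on powers in cyclotomic extensions. The roots of unity are handled by the theorem of Dvornicich and Zannier~\cite{DZ00}, which extends that of Mann~\cite{Ma65}. Recently J.~Gillibert, F.~Gillibert and Ranieri~\cite{GGR26} sharpened the first step. They replace the Chevalley-Bass Theorem by a computation in Galois cohomology, or alternatively by Schinzel's theorem on abelian binomials~\cite{Sc77}, and leave the second step unchanged.

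We use none of these results. The terms of~\eqref{etrz} are radicals over a fixed finitely generated subfield of~$\C$. Divide the equation by its largest term and take the normalized trace. One term is now~$1$, so some other term must have a trace that is not small. A mean square computation shows that such a radical has bounded degree (Lemma~\ref{ltrace}). Adjoining it to the field shortens the equation by one term, and we repeat. The resulting degree bound (Proposition~\ref{prdeg}) controls both the denominator and the roots of unity.

Several ingredients are borrowed. Taking traces is a folklore way of proving the linear independence of real radicals. The mean square of the conjugates of a sum of roots of unity was used by Cassels~\cite{Ca69}, and our computation imitates the usual estimate for Gauss sums. The statement of Proposition~\ref{prdeg} also follows from work of Schlickewei and Evertse, see Subsection~\ref{ssrem}. The closing steps (minimal sub-sums, a norm, and the appeal to Theorem~\ref{thsml}) are as in~\cite{BLNOW}. Our contribution is the direct route to the degree bound through Lemma~\ref{ltrace}.

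\section{Preliminaries}

Here we fix the notation and recall some standard facts.

\subsection{Fields}
\label{ssfields}

From now on~$\K$ is a finitely generated subfield of~$\C$, and~$\overline\K$ is its algebraic closure in~$\C$. We write~$\mu$ for the group of all roots of unity, $\mu_n$ for the group of $n$th roots of unity, and~$\varphi$ for Euler's function.

The field~$\K$ is finite over a field of rational functions $\Q(t_1,\ldots,t_r)$, over which irreducible polynomials of $\Q[X]$ stay irreducible. Hence ${\K\cap\overline\Q}$ is a number field. The image of $\Gal(\overline\K/\K)$ in ${G_n:=\Gal(\Q(\mu_n)/\Q)}$ has index
\begin{equation}
\label{eindex}
\frac{\varphi(n)}{[\K(\mu_n):\K]}=[\K\cap\Q(\mu_n):\Q],
\end{equation}
see \cite[Chapter~VI, Theorem~1.12]{La02}. This index is therefore bounded as~$n$ varies, and we denote its maximum by $d(\K)$. The left-hand side of~\eqref{eindex} shows that
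\begin{equation}
\label{edl}
d(\L)\le[\L:\K]\,d(\K)
\end{equation}
for every finite extension~$\L$ of~$\K$. It also shows that only finitely many roots of unity have degree over~$\K$ below a given bound.

The \textit{normalized trace} $\tr_\K(x)$ of ${x\in\overline\K}$ is the arithmetic mean of the conjugates of~$x$ over~$\K$. The map ${\tr_\K:\overline\K\to\K}$ is $\K$-linear, and ${\tr_\K(1)=1}$. The primitive $r$th roots of unity add up to $0$ or $\pm1$, so
\begin{equation}
\label{emoebius}
|\tr_\Q(\eta)|\le1/\varphi(r)\qquad\text{for $\eta\in\mu$ of exact order~$r$}.
\end{equation}

We will also use the finiteness of what~\cite{BLNOW} calls the Kummer exponent.

\begin{lemma}
\label{lrho}
Suppose that ${\lambda\in\K^\times}$ is not a root of unity. Then there is a positive integer ${\varrho=\varrho_\K(\lambda)}$ such that
${\{a\in\Q:\lambda^a\in\mu\K^\times\}=\varrho^{-1}\Z}$.
\end{lemma}

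\begin{proof}
The set on the left is a group containing~$\Z$, so it is generated by its elements of the form $1/q$, and it suffices to bound~$q$. For such~$q$ there is ${\gamma\in\K}$ with ${\gamma^q\in\mu\lambda}$.

If~$\lambda$ is algebraic, then~$\gamma$ lies in the number field ${\K\cap\overline\Q}$ and has logarithmic height $\height(\lambda)/q$. But ${\height(\lambda)>0}$ (Kronecker), and a number field has finitely many elements of bounded height (Northcott). Hence~$q$ is bounded.

If~$\lambda$ is transcendental, then~$\K$ has finite degree~$e$ over a field of rational functions $\Q(\lambda,t_2,\ldots,t_r)$. Taking norms, we see that $\pm\lambda^e$ is a $q$th power in that field, so ${q\mid e}$.
\end{proof}

\subsection{Linear recurrence sequences}
\label{sslrs}

Given~$U$ as in~\eqref{ebinet}, the~$\lambda_i$ and the coefficients of the~$f_i$ generate a finitely generated field. Its algebraic closure contains every term of~\eqref{etrz} and embeds into~$\C$. So we lose no generality in assuming that ${\lambda_i\in\K}$ and ${f_i\in\K[X]}$, with ${\K\subset\C}$ as above. We fix a logarithm of each~$\lambda_i$ and put ${\lambda_i^a:=\exp(a\log\lambda_i)}$.

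\section{Finiteness of twisted rational zeros}
\label{sfin}

This section contains the proof of Theorem~\ref{thfin}. A \textit{radical} over~$\K$ is a number~$x$ such that ${x^n\in\K^\times}$ for some ${n\ge1}$. Every conjugate of~$x$ over~$\K$ then lies in $\mu_nx$, and so has absolute value~$|x|$. A vanishing sum is \textit{primitive} if none of its non-empty proper sub-sums vanishes.

\subsection{Traces of radicals}

A radical of large degree has small normalized trace.

\begin{lemma}
\label{ltrace}
Let~$d$ and~$s$ be positive integers, with ${d(\K)\le d}$. If a radical~$x$ over~$\K$ satisfies ${|\tr_\K(x)|\ge|x|/s}$, then the degree ${D:=[\K(x):\K]}$ is bounded in terms of~$d$ and~$s$.
\end{lemma}

\begin{proof}
Write the conjugates of~$x$ as ${\eta_1x,\ldots,\eta_Dx}$, with distinct ${\eta_k\in\mu_n}$, and put
$$
\beta:=\frac{\eta_1+\cdots+\eta_D}{D}=\frac{\tr_\K(x)}{x}.
$$
Every ${\sigma\in\Gal(\overline\K/\K)}$ fixes $\tr_\K(x)$ and satisfies ${|\sigma(x)|=|x|}$. Therefore ${|\sigma(\beta)|=|\beta|\ge1/s}$. The restrictions of these~$\sigma$ form a subgroup of index at most~$d$ in~$G_n$, whence
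\begin{equation}
\label{emean}
\frac1{ds^2}\le\frac1{\#G_n}\sum_{\sigma\in G_n}|\sigma(\beta)|^2=\frac1{D^2}\sum_{k,\ell=1}^D\tr_\Q(\eta_k/\eta_\ell).
\end{equation}
Put ${\varepsilon:=1/(2ds^2)}$. By~\eqref{emoebius}, the number~$B$ of roots of unity~$\eta$ with ${|\tr_\Q(\eta)|>\varepsilon}$ is finite, and it depends only on~$\varepsilon$. For each~$k$ the quotients $\eta_k/\eta_\ell$ are distinct. So at most $BD$ terms of the last sum exceed~$\varepsilon$, and none exceeds~$1$. Now~\eqref{emean} gives ${2\varepsilon\le B/D+\varepsilon}$, that is, ${D\le B/\varepsilon}$.
\end{proof}

\subsection{Equations in radicals}

\begin{proposition}
\label{prdeg}
Suppose that ${d(\K)\le d}$ and ${s\ge2}$. Let ${x_1+\cdots+x_s=0}$ be a primitive vanishing sum of radicals over~$\K$. Then the quotients $x_i/x_j$ generate an extension of~$\K$ whose degree is bounded in terms of~$d$ and~$s$.
\end{proposition}

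\begin{proof}
We argue by induction on~$s$, for all~$\K$ and~$d$ at once. If ${s=2}$, then ${x_1/x_2=-1}$. Let ${s\ge3}$. After dividing by a term of largest absolute value and renumbering, we have ${x_s=1}$ and ${|x_i|\le1}$ for all~$i$. The extension in question is then $\K(x_1,\ldots,x_{s-1})$. Since
$$
\tr_\K(x_1)+\cdots+\tr_\K(x_{s-1})=-1,
$$
one of these radicals, say~$x_1$, satisfies ${|\tr_\K(x_1)|\ge1/s\ge|x_1|/s}$. Put ${\L:=\K(x_1)}$. By Lemma~\ref{ltrace} and~\eqref{edl}, both ${[\L:\K]}$ and $d(\L)$ are bounded in terms of~$d$ and~$s$.

The element ${1+x_1}$ of~$\L$ is non-zero by primitivity, so it is a radical over~$\L$. Thus
$$
(1+x_1)+x_2+\cdots+x_{s-1}=0
$$
is a primitive vanishing sum of ${s-1}$ radicals over~$\L$. Their quotients generate over~$\L$ the field $\K(x_1,\ldots,x_{s-1})$. By induction its degree over~$\L$ is bounded in terms of~$d$ and~$s$, and hence so is its degree over~$\K$.
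\end{proof}

\subsection{Proof of Theorem~\ref{thfin}}

Let~$U$ and~$\K$ be as in Subsection~\ref{sslrs}. We first treat primitive sums, for which the roots of unity are also confined to a finite set; compare \cite[Corollary~4.6]{BLNOW}.

\begin{corollary}
\label{coprim}
If~$U$ is non-degenerate, then only finitely many tuples ${(a,\xi_1,\ldots,\xi_s)\in\Q\times\mu^s}$ with ${\xi_s=1}$ make~\eqref{etrz} a primitive vanishing sum.
\end{corollary}

\begin{proof}
For ${s=1}$ the number~$a$ is a root of~$f_1$. Let ${s\ge2}$. By primitivity all the $f_i(a)$ lie in~$\K^\times$, so the terms of~\eqref{etrz} are radicals over~$\K$. By Proposition~\ref{prdeg}, the radicals
$$
y_i:=\xi_i\lambda_i^a/\lambda_s^a\qquad(i=1,\ldots,s)
$$
have degree at most~$C$ over~$\K$, for an integer~$C$ that depends only on~$U$.

If~$D$ is the degree of~$y_1$, then the product of the conjugates of~$y_1$ lies both in~$\K^\times$ and in $\mu y_1^D$. Hence ${(\lambda_1/\lambda_s)^{Da}\in\mu\K^\times}$, and Lemma~\ref{lrho} gives
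$$
a=n/N,\qquad\text{where}\quad n\in\Z,\quad N:=C!\,\varrho_\K(\lambda_1/\lambda_s).
$$
Next, ${\xi_i^N=y_i^N(\lambda_s/\lambda_i)^n}$ is a root of unity of degree at most~$C$ over~$\K$. This leaves finitely many possibilities for ${(\xi_1,\ldots,\xi_s)}$. For each of them,~$n$ is a zero of the LRS
$$
V(k):=\sum_{i=1}^s\xi_if_i(k/N)\bigl(\lambda_i^{1/N}\bigr)^k.
$$
It is non-degenerate, because the $N$th powers of the quotients of its roots are the $\lambda_i/\lambda_j$. By Theorem~\ref{thsml} it has finitely many zeros.
\end{proof}

Now take any TRZ~$a$ of~$U$. Choose a shortest non-empty vanishing sub-sum of~\eqref{etrz}, indexed by ${I\subseteq\{1,\ldots,s\}}$, and divide it by the last of the~$\xi_i$ occurring in it. This sum is primitive. Corollary~\ref{coprim}, applied to the non-degenerate LRS $\sum_{i\in I}f_i(n)\lambda_i^n$, places~$a$ in a finite set depending only on~$U$ and~$I$. Taking the union over all~$I$ proves Theorem~\ref{thfin}. \qed

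\subsection{An explicit bound for the denominators}

Like the proof in~\cite{BLNOW}, ours gives no effective bound for the numerators of the TRZs, but it does give one for their denominators. A single application of Lemma~\ref{ltrace} suffices for this.

\begin{proposition}
Let~$U$ and~$\K$ be as in Subsection~\ref{sslrs}, with~$U$ non-degenerate, and put ${d:=d(\K)}$. Let~$a$ be a TRZ of~$U$ that is not a common root of ${f_1,\ldots,f_s}$. Then the denominator of~$a$ is at most
$$
32\,d^4s^8\max_{i\ne j}\varrho_\K(\lambda_i/\lambda_j).
$$
\end{proposition}

\begin{proof}
We first make Lemma~\ref{ltrace} explicit. A root of unity counted by~$B$ has order~$r$ with ${\varphi(r)<\varepsilon^{-1}}$. Since ${\varphi(r)\ge\sqrt{r/2}}$, there are at most $2\varepsilon^{-2}$ such orders. Hence ${B\le2\varepsilon^{-3}}$, and the lemma gives ${D\le2\varepsilon^{-4}=32d^4s^8}$.

Denote the terms of~\eqref{etrz} by ${x_1,\ldots,x_s}$, and let ${x_j\ne0}$ be one of largest absolute value. As ${\sum_{i\ne j}\tr_\K(x_i/x_j)=-1}$, there is ${i\ne j}$ with ${|\tr_\K(x_i/x_j)|\ge1/s}$. Then $x_i/x_j$ is a radical of degree ${D\le32d^4s^8}$. Taking its norm, we find ${(\lambda_i/\lambda_j)^{Da}\in\mu\K^\times}$. So the denominator of~$a$ divides $D\varrho_\K(\lambda_i/\lambda_j)$.
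\end{proof}

\subsection{Concluding remarks}
\label{ssrem}

Kummer theory is not needed for finiteness, but it gives sharper constants than ours. If~\eqref{etrz} is primitive and ${s\ge2}$, then the denominator of~$a$ divides $w\varrho_\K(\lambda_i/\lambda_j)$ for all ${i\ne j}$, where~$w$ is the number of roots of unity in~$\K$. This is \cite[Proposition~4.5]{BLNOW}, as improved in~\cite{GGR26}.

Similarly, a deeper result removes the dependence on~$d$ from Proposition~\ref{prdeg}. Improving on Schlickewei~\cite{Sc96}, Evertse~\cite{Ev99} showed that an equation ${c_1\eta_1+\cdots+c_{s-1}\eta_{s-1}=1}$ with ${c_i\in\C^\times}$ has at most $s^{3s^2}$ solutions in roots of unity with no vanishing sub-sum. Normalize ${x_s=1}$ and take ${c_i=-x_i}$. Distinct $\K$-embeddings~$\sigma$ of $\K(x_1,\ldots,x_{s-1})$ give distinct such solutions ${\eta_i=\sigma(x_i)/x_i}$, so the degree is at most~$s^{3s^2}$. Theorem~\ref{thfin} concerns one fixed field, which is why Lemma~\ref{ltrace} is enough.

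\end{document}
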